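\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{rigid}}
\newtheorem*{corA}{Corollary \ref{char}}
\newtheorem*{thmB}{Theorem \ref{iso}}
\newtheorem*{thmC}{Theorem \ref{out}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem*{defn*}{Definition}

\newcommand{\VA}{\mathrm{VA}}
\newcommand{\KVA}{\mathrm{KVA}}
\newcommand{\VB}{\mathcal{VB}r}
\newcommand{\A}{\mathrm{A}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Prod}{\mathrm{Prod}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hm}{\widehat{m}}
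\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fh}{\mathfrak{h}}

\title{On Isomorphisms and Automorphisms of Virtual Artin Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
The isomorphism problem asks when two Coxeter graphs define the same group. We study it for virtual Artin groups. We prove that every isomorphism between virtual Artin groups of finite rank is, up to conjugation, induced by a symmetry of root systems on each irreducible free of infinity parabolic subgroup of rank at least two. This solves the isomorphism problem whenever every vertex of one of the two graphs lies on an edge with finite label: the groups are isomorphic exactly when the graphs are related by signed twists. A free of infinity graph is determined by its virtual Artin group. We also determine the automorphism groups in the irreducible free of infinity case. The outer automorphism group turns out to be infinite exactly in affine type.

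\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification.} 20F36, 20F55, 20F28, 20F65.

\noindent\emph{Key words.} Virtual Artin groups, virtual braids, isomorphism problem, automorphism groups, twists.}
\end{abstract}

\section*{Introduction}

A class of groups defined by labeled graphs is called \emph{rigid} if non-isomorphic graphs always define non-isomorphic groups. Right-angled Artin groups are rigid \cite{Dro87}, and so are Artin groups of spherical type \cite{Par04}. General Coxeter and Artin groups are not, because \emph{twisting} a graph along a spherical subgraph changes neither group \cite{BMMN}. When rigidity fails, the \emph{isomorphism problem} asks which graphs define the same group. Vaskou solved it for Artin groups of large type \cite{Vas22}. For Coxeter groups the solution was completed by Fioravanti's proof of the Twist Conjecture \cite{Fio26}.

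\medskip\noindent
In this work we consider virtual Artin groups. They were defined by Bellingeri, Paris and Thiel, and in type $A_{n-1}$ they are Kauffman's virtual braid groups $\VB_n$. Let $\Gamma$ be a Coxeter graph with finite vertex set $S$ and labels $m_{s,t}$, so that $s$ and $t$ are joined by an edge when $m_{s,t}\geq3$. Write $\Prod(a,b,m)$ for the alternating word $aba\cdots$ of length $m$.

\begin{defn*}[\cite{BPT}]
The \emph{virtual Artin group} $\VA[\Gamma]$ has generators $\sigma_s,\tau_s$ for $s\in S$. Its relations are $\tau_s^2=1$ and, for $s\neq t$ with $m=m_{s,t}<\infty$,
\begin{gather*}
\Prod(\sigma_s,\sigma_t,m)=\Prod(\sigma_t,\sigma_s,m),\qquad \Prod(\tau_s,\tau_t,m)=\Prod(\tau_t,\tau_s,m),\\
\sigma_s\,\Prod(\tau_t,\tau_s,m-1)=\Prod(\tau_t,\tau_s,m-1)\,\sigma_r,
\end{gather*}
where $r=s$ for $m$ even and $r=t$ for $m$ odd.
\end{defn*}

\noindent
The $\tau_s$ generate the Coxeter group $W$ of $\Gamma$, and $\VA[\Gamma]=\KVA[\Gamma]\rtimes W$. Here $\KVA[\Gamma]$ is the Artin group of the \emph{root graph} $\hG$, and it has one generator $\delta_\beta$ for each root $\beta$ of $W$.

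\medskip\noindent
Little is known about isomorphisms between these groups. Bellingeri and Paris proved that $\Out(\VB_n)\cong(\Z/2)^2$ for $n\geq5$ \cite{BP20}. Dekimpe, Gon\c{c}alves and Ocampo showed that $\KVA[A_{n-1}]$ is characteristic in $\VB_n$ for all $n\geq3$ \cite{DGO}. If all labels are $2$ or $\infty$, then $\VA[\Gamma]$ is a graph product of cyclic groups and \cite{GuP08} applies. For general $\Gamma$, Gavazzi proved that irreducible virtual Artin groups are directly indecomposable \cite{Gav25}. This reduces the study of $\Aut(\VA[\Gamma])$ to connected graphs, a case left open there.

\medskip\noindent
We call $Y\subset S$ a \emph{clique} if it is free of infinity, that is, if $m_{s,t}<\infty$ for all $s,t\in Y$. A vertex $s$ is \emph{right-angled} if $m_{s,t}\in\{2,\infty\}$ for all $t\neq s$. An isomorphism $\VA[\Gamma']\to\VA[\Gamma]$ is \emph{standard} if it maps $W'$ onto $W$ and is given on $\KVA[\Gamma']$ by $\delta_\beta\mapsto\delta_{f(\beta)}^{\varepsilon}$, for an isomorphism $f$ of root graphs and a sign $\varepsilon$. Our first theorem makes no assumption on the graphs.

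\begin{thmA}
Let $\varphi:\VA[\Gamma']\to\VA[\Gamma]$ be an isomorphism. There is a bijection $Y'\mapsto Y$ between the maximal cliques of $\Gamma'$ and of $\Gamma$, with $\Gamma'_{Y'}\cong\Gamma_Y$, that has the following property. For each $Y'$, after composing $\varphi$ with an inner automorphism, $\varphi(W'_{Y'})=W_Y$, and for every connected component $Y_1'$ of $Y'$ with at least two vertices, $\varphi$ restricts to a standard isomorphism $\VA[\Gamma'_{Y_1'}]\to\VA[\Gamma_{Y_1}]$, where $Y_1$ is a component of $Y$.
\end{thmA}

\begin{corA}
\textup{(1)} If $\Gamma$ is free of infinity and $\VA[\Gamma']\cong\VA[\Gamma]$, then $\Gamma'\cong\Gamma$.
\textup{(2)} The subgroup $\KVA[\Gamma]$ is characteristic if and only if $\Gamma$ has no right-angled vertex.
\end{corA}

\noindent
Rigidity fails once infinite labels are allowed. A twist reverses some roots, and a virtual Artin group can detect this. We record it by putting signs on the edges with finite label. A \emph{signed twist} is a twist that also changes the signs of the edges it moves (Definition \ref{signed}).

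\begin{thmB}
Let $\Gamma$ have no right-angled vertex, and let $\Gamma'$ be arbitrary. Then $\VA[\Gamma']\cong\VA[\Gamma]$ if and only if $\Gamma$ and $\Gamma'$, with all signs positive, are related by a sequence of signed twists. This condition is decidable.
\end{thmB}

\noindent
In particular, such a virtual Artin group determines both the Coxeter group and the Artin group. Example \ref{example} shows that the converse is false. Our last result concerns automorphisms.

\begin{thmC}
Let $\Gamma$ be connected and free of infinity, with at least two vertices. Every automorphism of $\VA[\Gamma]$ is the product of an inner and a standard automorphism, and $\Out(\VA[\Gamma])$ is
\begin{itemize}
\item $W\times\Z/2$, if $\Gamma=I_2(m)$ with $m$ odd;
\item $\Aut(\Gamma)\times\Z/2$, for all other spherical types;
\item virtually $\Z^c$, if $\Gamma$ is affine, where $c\geq1$ is the number of conjugacy classes of reflections;
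\item $\Aut(\Gamma)\times(\Z/2)^2$, in all remaining cases.
\end{itemize}
\end{thmC}

\noindent
For virtual braids this recovers the computation of \cite{BP20}, and it adds $\Out(\VB_4)\cong(\Z/2)^2$ and $\Out(\VB_3)\cong\mathfrak S_3\times\Z/2$. For graphs that have both a right-angled vertex and an infinite label, Theorem \ref{rigid} applies, but we do not obtain a complete classification.

\medskip\noindent
We rely on several recent preprints. The $K(\pi,1)$ theorem of \cite{OAI26} is used in Lemma \ref{smith} only, and Fioravanti's theorem is used only to pass from generating sets to graphs in Theorem \ref{iso}. We also use the results of \cite{GGP26,GMP26} on parabolic subgroups and cube complexes.

\medskip\noindent
Section \ref{prelim} contains the preliminaries. In Section \ref{torsion} we show that isomorphisms preserve reflections. Section \ref{local} treats connected free of infinity graphs, and Section \ref{global} reduces Theorem \ref{rigid} to that case by means of actions on trees. The isomorphism problem is the subject of Section \ref{isosec}, and the automorphism group that of Section \ref{autsec}.

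\section{Preliminaries}\label{prelim}

Throughout, $\Gamma$ and $\Gamma'$ are finite Coxeter graphs. We write $G=\VA[\Gamma]$ and $K=\KVA[\Gamma]$, and $\pi_K:G\to W$ for the projection with kernel $K$. We identify $s\in W$ with $\tau_s$. Objects attached to $\Gamma'$ carry a prime. Centralizers are written $Z_G(\cdot)$. For standard facts on Coxeter groups we refer to \cite{Bou,Kra09}.

\subsection{Virtual Artin groups}

Let $V$ have basis $\Pi=\{\alpha_s\mid s\in S\}$ and bilinear form $\langle\alpha_s,\alpha_t\rangle=-\cos(\pi/m_{s,t})$. Let $\Phi=W\Pi$ be the root system. For $\beta\in\Phi$, we write $r_\beta$ for its reflection and $H_\beta$ for its stabilizer in $W$. The $W$-orbits of roots correspond to the conjugacy classes of reflections, and $c$ denotes their number.

The root graph $\hG$ has vertex set $\Phi$. Its labels are $\hm_{\beta,\gamma}=m_{s,t}$ if $(\beta,\gamma)=(w\alpha_s,w\alpha_t)$ for some $w\in W$, and $\hm_{\beta,\gamma}=\infty$ otherwise. Its Coxeter group is denoted by $\hW$.

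\begin{thm}[\cite{BPT}]
The element $\delta_\beta=w\sigma_sw^{-1}$ depends only on $\beta=w\alpha_s$. The group $K$ is the Artin group of $\hG$ on the generators $\delta_\beta$, and $w\delta_\beta w^{-1}=\delta_{w\beta}$.
\end{thm}

\noindent
For $\Psi\subset\Phi$ let $K_\Psi=\langle\delta_\beta\mid\beta\in\Psi\rangle$. By \cite{vdL}, this is the Artin group of $\hG_\Psi$, and $K_\Psi\cap K_{\Psi'}=K_{\Psi\cap\Psi'}$. So every $k\in K$ has a \emph{support}, the least $\Psi$ with $k\in K_\Psi$, and it is finite. We will use the following facts repeatedly.

\begin{itemize}
\item[(F1)] If $\hm_{\beta,\gamma}=m<\infty$, then $\langle\beta,\gamma\rangle=-\cos(\pi/m)$ and $r_\beta r_\gamma$ has order $m$. Hence spherical subsets of $\hG$ are linearly independent in $V$.
\item[(F2)] If $r\in W$ is a reflection and $r\beta\neq\beta$, then $\hm_{\beta,r\beta}=\infty$. Indeed, $\beta-r\beta$ is a multiple of a root, whereas $\alpha_s-\alpha_t$ is not.
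\item[(F3)] For $H\leq W$ we have $Z_G(H)=K^H\rtimes Z_W(H)$, where $K^H$ is the fixed subgroup.
\item[(F4)] If $\hm_{\beta,\gamma}\geq3$ and $i,j,k\neq0$, then $\delta_\beta^i\delta_\gamma^j\delta_\beta^k\delta_\gamma^l\neq1$ for all $l$ \cite[Lemma 6]{AS83}.
\end{itemize}

\noindent
Let $\ell:G\to\Z^c$ kill $W$ and send $\delta_\beta$ to the basis vector indexed by the orbit of $\beta$. This is the largest torsion-free abelian quotient of $G$. Therefore an isomorphism $\varphi:G'\to G$ induces an isomorphism $\Z^{c'}\to\Z^c$, and each $\ell(\varphi(\delta_\beta))$ is a primitive vector.

\subsection{Parabolic subgroups and cube complexes}\label{cubes}

For $X\subset S$, let $W_X=\langle X\rangle$ and $\Phi_X=W_X\{\alpha_s\mid s\in X\}$. The subgroup $G_X=K_{\Phi_X}\rtimes W_X$ is naturally isomorphic to $\VA[\Gamma_X]$ \cite[Theorem 1.1]{GGP26}.

The cosets $gG_X$, for $X$ a possibly empty clique, are the vertices of a cube complex $\Xi$ whose cubes are the intervals for inclusion. It is CAT(0), and the stabilizer of a cube fixes that cube pointwise \cite[Theorems 1.1 and 1.2]{GMP26}. Similarly, the cosets $kK_O$, for $O$ a finite clique of $\hG$, are the vertices of a CAT(0) cube complex $\widehat\Xi$. This is proved in \cite{GP12} in finite rank, and it passes to increasing unions. The group $G$ acts on $\widehat\Xi$, and the stabilizer of $K_O$ is $K_O\rtimes\mathrm{Stab}_W(O)$. In a CAT(0) cube complex, finite groups have fixed points, and finitely many pairwise intersecting convex subcomplexes have a common vertex (the \emph{Helly property}).

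An edge of $\Xi$ from $gG_X$ to $gG_{X\sqcup\{u\}}$ has \emph{type} $u$. Hyperplanes inherit types, and two hyperplanes of the same type never cross. So the hyperplanes of type $u$ are the edges of a dual tree $T_u$, on which $G$ acts without inversion.

Fix a maximal clique $Y$ and the vertex $v=G_Y$. The vertices of the link $L$ of $v$ are the cosets $gG_{Y\setminus\{u\}}$, with $g\in G_Y$ and $u\in Y$. The map $\pi_K$ induces an equivariant, type-preserving simplicial map from $L$ to the Coxeter complex of $W_Y$. For a hyperplane $\fh$, let $\fh^+$ be the halfspace not containing $v$. We identify the vertices of $L$ with the hyperplanes adjacent to $v$. Two of these are equal or adjacent in $L$ exactly when their halfspaces $\fh^+$ meet.

If $C$ is a convex subcomplex not containing $v$, the vertices $\fh$ of $L$ with $C\subset\fh^+$ form a non-empty simplex $D(C)$. Call a subgroup of $W_Y$ \emph{essential} if it lies in no proper parabolic subgroup of $W_Y$.

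\begin{lem}\label{link}
An element of $G_Y$ preserving $C$ fixes every vertex of $D(C)$. An essential subgroup of $W_Y$ fixes no vertex of $\Xi$ other than $v$, and no edge of any $T_u$. If $X$ is a union of components of $Y$, then $W_X$ fixes no vertex of $L$ whose type is in $X$.
\end{lem}
\begin{proof}
The vertices of a simplex of $L$ have distinct types, which gives the first claim. A subgroup of $W_Y$ fixing a vertex of $L$ of type $u$ fixes its image in the Coxeter complex, so it lies in a $W_Y$-conjugate of $W_{Y\setminus\{u\}}$. The other claims follow, taking for $C$ a vertex or a halfspace.
\end{proof}

\subsection{Stabilizers of roots}

In this subsection $\Gamma$ and $\Gamma'$ are connected and free of infinity.

\begin{lem}\label{transport}
Let $\theta:W'\to W$ be an isomorphism mapping the set of reflections onto the set of reflections. Then $\Gamma'\cong\Gamma$. If $W$ is infinite, then $\theta(S')$ is conjugate to $S$. In all cases, $\theta(r_{\beta'})=r_\beta$ implies $\theta(H_{\beta'})=H_\beta$.
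\end{lem}
\begin{proof}
For infinite $W$, the conjugacy of $\theta(S')$ and $S$ is the main theorem of \cite{CM07}, and it implies the rest. For finite $W$, the first claim is proved in \cite{BMMN}, and $H_\beta$ is generated by the reflections other than $r_\beta$ that commute with $r_\beta$.
\end{proof}

\noindent
If $\Gamma$ is affine, let $\nu$ span the radical of $V$. Otherwise set $\nu=0$. In both cases $W$ fixes $\nu$. For a root $\alpha$ put
\[
\Psi_\alpha=\Phi\cap(\pm\alpha+\R\nu).
\]
By (F1), distinct elements of $\Psi_\alpha$ have label $\infty$, so $K_{\Psi_\alpha}$ is a free group. We call $\Gamma$ \emph{odd dihedral} if $\Gamma=I_2(m)$ with $m$ odd. This includes $A_2$.

\begin{lem}\label{stab}
Suppose that $|S|\geq2$ and that $\Gamma$ is not odd dihedral. Let $\alpha\in\Phi$.
\begin{enumerate}
\item A root that has finite $H_\alpha$-orbit and is fixed by all reflections in $H_\alpha$ belongs to $\Psi_\alpha$. Hence $\Psi_\alpha$ is the set of roots fixed by $H_\alpha$.
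\item If $\Gamma$ is spherical and not of type $A$, then $H_\alpha$ is a maximal proper parabolic subgroup, with fixed space $\R\alpha$.
\item If $\Gamma$ is not spherical, then $H_\alpha$ is essential.
\end{enumerate}
\end{lem}
\begin{proof}
In type $A_n$ with $n\geq3$, claim (1) holds by inspection. In affine type, $H_\alpha$ contains a lattice of translations of the wall of $\alpha$. This gives (1). It also gives (3), since proper parabolic subgroups are then finite. We exclude these types from now on.

Let $U_\alpha$ be the space of linear forms on $V$ that vanish on $\alpha$, have finite $H_\alpha$-orbit, and vanish on all roots orthogonal to $\alpha$. Note that $wU_\alpha=U_{w\alpha}$. We claim that $U_\alpha=0$, and we may assume $\alpha=\alpha_s$.

If $m_{s,t}$ is even, the plane spanned by $\alpha_s$ and $\alpha_t$ contains a root orthogonal to $\alpha_s$, so $U_{\alpha_s}$ vanishes on $\alpha_t$. Call an edge $e=\{s,t\}$ with odd label \emph{bad} if $U_{\alpha_s}$ does not vanish on $\alpha_t$. This is symmetric in $s$ and $t$, because an element of $W_e$ sends $\alpha_s$ to $\alpha_t$. We must show that no edge is bad.

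Let $X\supset e$ be a connected set of three vertices, let $V_X$ be the span of $\Phi_X$, and let $\xi\in U_{\alpha_s}$.
\begin{itemize}
\item If $X$ has type $B_3$ or $H_3$, then $V_X$ is spanned by $\alpha_s$ and roots orthogonal to it. So $\xi$ vanishes on $V_X$.
\item If $W_X$ is a hyperbolic triangle group, it contains a translation along the wall of $\alpha_s$, with eigenvalues $1,\mu,\mu^{-1}$ on $V_X$, where $\mu>1$. A power of this translation fixes $\xi$. So $\xi$ vanishes on all three eigenvectors, hence on $V_X$.
\item If $X$ is affine, let $\nu_X$ span the radical of $V_X$. Then $\xi$ is fixed by a non-trivial translation of $W_X$ along the wall of $\alpha_s$. It acts on $V$ by
\[
y\mapsto y+\langle y,\nu_X\rangle\lambda-\bigl(\langle y,\lambda\rangle+\tfrac12\langle\lambda,\lambda\rangle\langle y,\nu_X\rangle\bigr)\nu_X,
\]
where $\alpha_s,\lambda,\nu_X$ is a basis of $V_X$. Taking $y=\lambda$ gives $\xi(\nu_X)=0$. Since $\Gamma$ is connected and $X\neq S$, some $y\in\Pi$ is not orthogonal to $\nu_X$, and this gives $\xi(\lambda)=0$.
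\end{itemize}
So if $e$ is bad, every such $X$ has type $A_3$. In an $A_3$ with consecutive vertices $a,b,d$, the root $\alpha_a+\alpha_b+\alpha_d$ is orthogonal to $\alpha_b$. Hence
\begin{equation}\label{a3}
\xi(\alpha_a)=-\xi(\alpha_d)\qquad\text{for all }\xi\in U_{\alpha_b},
\end{equation}
and one edge of this $A_3$ is bad if and only if the other is. By connectedness, if one edge is bad then all are, and $\Gamma$ is simply laced and has no triangle. At a vertex of degree at least three, \eqref{a3} shows that the incident edges are not bad. So $\Gamma$ is a path or a cycle, and these types were excluded. This proves the claim.

For $y\in V$ write $y^*=\langle y,\cdot\rangle$. Suppose that a linear form $\xi$ has finite $H_\alpha$-orbit and is fixed by the reflections in $H_\alpha$. Then $\xi-\xi(\alpha)\alpha^*\in U_\alpha$, so $\xi\in\R\alpha^*$. This proves (2).

If $H_\alpha$ is not essential, it fixes a non-zero point $\xi$ of the Tits cone, and then $-\xi=r_\alpha\xi$ also lies in the Tits cone. This is impossible for $W$ infinite and irreducible \cite[Section 2.1]{Kra09}. Hence (3) holds.

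Finally let $\beta$ be as in (1). Then $\beta=\pm\alpha+y$ with $y$ in the radical, and $\alpha+2ny$ is a root for every $n\in\Z$. So all coordinates of $y$ have the same sign. As $\Gamma$ is connected and not affine, this forces $y=0$.
\end{proof}

\section{Torsion and reflections}\label{torsion}

In this section $\Gamma$ and $\Gamma'$ are arbitrary. We show that an isomorphism $G'\to G$ preserves reflections, and then that it preserves the Coxeter groups of maximal cliques.

\subsection{Fixed subgroups}

\begin{thm}[\cite{OAI26}]\label{kpi}
The Salvetti complex of every Artin group of finite rank is aspherical.
\end{thm}

\noindent
For a spherical subset $O$ of $\hG$, let $\Delta_O\in K$ be the positive lift of the longest element of $\hW_O$. The description of fixed subgroups below has the same form as the one Crisp obtained for certain classes of Artin groups \cite{Cri00}.

\begin{lem}\label{smith}
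Every finite $p$-subgroup of $G$ is conjugate into $W$. In particular, $K$ is torsion-free. If $P\leq W$ is a finite $p$-group, then $K^P$ is generated by the elements $\Delta_O$, where $O$ runs over the spherical $P$-orbits in $\Phi$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the universal cover of the Salvetti complex of $\hG$. It is contractible, by Theorem \ref{kpi} and a direct limit argument, and finite-dimensional by (F1). Its cells are indexed by pairs $(k,T)$, with $k\in K$ and $T\subset\Phi$ spherical. The faces of $(k,T)$ have the form $(k\varsigma(w),T_0)$, where $T_0\subset T$ and $\varsigma(w)$ is the positive lift of some $w\in\hW_T$. The group $G$ acts on $\Sigma$, and the stabilizer of $(k,T)$ is $k\,\mathrm{Stab}_W(T)k^{-1}$.

By Smith theory \cite[Chapter III]{Bre72}, the fixed set of a finite $p$-group in the barycentric subdivision of $\Sigma$ is non-empty and connected. Non-emptiness gives the first claim.

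Let $P\leq W$. The cell $(k,T)$ is $P$-stable exactly when $k\in K^P$ and $T$ is $P$-invariant. By connectedness, $K^P$ is generated by elements $\varsigma(w)$ with $w\in\hW_T$ fixed by $P$. If such a $w$ is non-trivial, its descent set contains a $P$-orbit $O$. Then $\varsigma(w)=\varsigma(w_1)\Delta_O$ with $w_1$ shorter and fixed by $P$, and we conclude by induction.
\end{proof}

\begin{cor}\label{fixed}
\begin{enumerate}
\item If $P\leq W$ is generated by reflections, then $K^P=K_\Psi$, where $\Psi$ is the set of roots fixed by $P$.
\item Under the hypotheses of Lemma \ref{stab}, $K^{H_\alpha}=K_{\Psi_\alpha}$.
\item If $w\in W$ acts as $-1$ on $\Phi$, or if $\Gamma$ is odd dihedral and $w$ is a non-trivial rotation, then $w$ fixes no non-trivial element of $K$.
\end{enumerate}
\end{cor}
\begin{proof}
For a single reflection, (1) follows from Lemma \ref{smith} and (F2). The general case follows by considering supports. The support of an element of $K^{H_\alpha}$ is finite and $H_\alpha$-invariant, so (2) follows from (1) and Lemma \ref{stab}. In (3), a power of $w$ has prime order and all its orbits are linearly dependent, hence not spherical.
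\end{proof}

\noindent
The first case of (3) was proved in \cite{Gav25} with the amalgam technique of \cite{BP20}. By a \emph{reflection of $G$} we mean an involution whose image in $W$ is a reflection.

\begin{lem}\label{helly}
Let $r_1,\dots,r_n$ be reflections of $G$ such that every $r_ir_j$ has finite order. Then $\langle r_1,\dots,r_n\rangle$ is conjugate into $W$.
\end{lem}
\begin{proof}
By (F2), a reflection of $W$ that preserves a clique of $\hG$ fixes it pointwise. So a reflection of $G$ that preserves a cube of $\widehat\Xi$ fixes it pointwise, and its fixed set is a convex subcomplex. The fixed sets of the $r_i$ intersect pairwise. By the Helly property, after conjugation, they all contain a vertex $K_O$. Then $r_i=k_iw_i$, where $k_i\in K_O$ and $w_i$ is a reflection fixing $O$ pointwise. Thus $k_i^2=r_i^2=1$, and $k_i=1$ by Lemma \ref{smith}.
\end{proof}

\subsection{Recognizing reflections}

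Call a subgroup $H\leq G$ \emph{odd} if $\ell(Z_G(H))\not\subset2\Z^c$. Isomorphisms preserve this property.

\begin{lem}\label{odd}
A finite $2$-subgroup $H\leq W$ is odd if and only if it fixes a root.
\end{lem}
\begin{proof}
If $H$ fixes $\beta$, then it commutes with $\delta_\beta$. Conversely, let $H$ be odd. By (F3) and Lemma \ref{smith}, there is a spherical $H$-orbit $O$ with $\ell(\Delta_O)\notin2\Z^c$. As $O$ lies in one $W$-orbit, $\Delta_O$ has odd length. The components of $\hG_O$ are isomorphic vertex-transitive trees, and their number is a power of two. So either $O$ is a single root, or $O=\{\beta,\gamma\}$ with $\hm_{\beta,\gamma}$ odd. In the second case $H$ fixes $\beta+\gamma$, which is a multiple of a root of $\langle r_\beta,r_\gamma\rangle$.
\end{proof}

\begin{prop}\label{refl}
Every isomorphism $\varphi:G'\to G$ sends reflections to reflections.
\end{prop}
\begin{proof}
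Define the \emph{rank} of an involution $a\in G$ as the dimension of the $(-1)$-eigenspace of $\pi_K(a)$ on $V$. Reflections are the involutions of rank one. By symmetry, it suffices to show that $\varphi$ does not decrease ranks.

Let $a'\in G'$ have rank $k$. By Lemma \ref{smith} we may assume $a'\in W'$. Then $a'=r_{\beta_1}\cdots r_{\beta_k}$ for pairwise orthogonal roots $\beta_i$ \cite{Ric82}. Extend these to a maximal orthogonal family of roots $\beta_1,\dots,\beta_n$. Put
\[
e_i=\varphi(r_{\beta_i}),\qquad E=\langle e_1,\dots,e_n\rangle,\qquad E_i=\langle e_j\mid j\neq i\rangle.
\]
By Lemma \ref{odd} applied in $G'$, each $E_i$ is odd and $E$ is not. After conjugation we have $E\leq W$. Then $E_i$ fixes a root $\gamma_i$, and $E$ does not fix $\gamma_i$. The non-zero vector $\gamma_i-e_i\gamma_i$ is negated by $e_i$ and fixed by $E_i$. These $n$ vectors are therefore linearly independent, and $\varphi(a')=e_1\cdots e_k$ negates $k$ of them.
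\end{proof}

\begin{prop}\label{cliques}
Let $\varphi:G'\to G$ be an isomorphism. There is a bijection $Y'\mapsto Y$ between maximal cliques such that $\varphi(W'_{Y'})$ is conjugate to $W_Y$. The resulting isomorphism $W'_{Y'}\to W_Y$ matches the irreducible factors, and $\Gamma'_{Y'}\cong\Gamma_Y$.
\end{prop}
\begin{proof}
The reflections $\varphi(\tau_s)$, for $s\in Y'$, have pairwise intersecting fixed sets in $\Xi$. By the Helly property they lie in a conjugate of some $G_Y$, and we may take the clique $Y$ maximal. By Lemma \ref{helly} applied to $G_Y$, they lie in a conjugate of $W_Y$.

Applying the same argument to $\varphi^{-1}$, we obtain
\[
W'_{Y'}\subset\varphi^{-1}(gW_Yg^{-1})\subset hW'_{X'}h^{-1}
\]
for some maximal clique $X'$. By Lemma \ref{link}, the only vertex of $\Xi'$ fixed by $W'_{Y'}$ is $G'_{Y'}$. Hence $X'=Y'$ and $h\in G'_{Y'}$. The projection to $W'$ is injective on $hW'_{Y'}h^{-1}$, and it maps both this group and its subgroup $W'_{Y'}$ onto $W'_{Y'}$. So both inclusions are equalities. Lemma \ref{link} also shows that distinct maximal cliques have non-conjugate Coxeter groups, so $Y'\mapsto Y$ is a bijection.

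The irreducible factors are generated by the connected components of the non-commutation graph on reflections. They are therefore matched, and Lemma \ref{transport} gives the last claim.
\end{proof}

\section{Rigidity for connected free of infinity graphs}\label{local}

The goal of this section is the following result.

\begin{thm}\label{localthm}
Let $\Gamma$ and $\Gamma'$ be connected and free of infinity, with at least two vertices. Let $\varphi:G'\to G$ be an isomorphism with $\varphi(W')=W$. Then $\varphi$ is standard, say $\varphi(\delta_\beta)=\delta^{\varepsilon}_{f(\beta)}$. If $\Gamma$ is not odd dihedral and $\varphi(r_\beta)=r_b$, then $f(\beta)\in\Psi_b$.
\end{thm}

\noindent
By Proposition \ref{cliques}, $\Gamma'\cong\Gamma$. In the odd dihedral case the stabilizers of roots are trivial, so we treat that case separately.

\subsection{General case}

Suppose that $\Gamma$ is not odd dihedral. For $s\in S'$, put $x_s=\varphi(\sigma_s)$, choose a root $b_s$ with $\varphi(\tau_s)=r_{b_s}$, and write $H_s=H_{b_s}$ and $\Psi_s=\Psi_{b_s}$. By Lemma \ref{transport}, $x_s$ commutes with $H_s$. By (F3) and Corollary \ref{fixed},
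\[
x_s=k_sw_s,\qquad k_s\in K_{\Psi_s},\quad w_s\in Z_W(H_s).
\]
The element $w_s$ preserves $\Psi_s$, since this is the set of roots fixed by $H_s$. If $s,t$ are adjacent, $\beta\in\Psi_s$ and $\gamma\in\Psi_t$, then $|\langle\beta,\gamma\rangle|=|\langle b_s,b_t\rangle|$. So $r_\beta r_\gamma$ has order $m_{s,t}$, and (F1) gives
\begin{equation}\label{labels}
\hm_{\beta,\gamma}\in\{m_{s,t},\infty\}.
\end{equation}

\begin{lem}\label{wtrivial}
For every $s$ we have $w_s=1$, and the image of $k_s$ in $\hW$ is a single generator $\gamma_s\in\Psi_s$. Moreover, $\hm_{\gamma_s,\gamma_t}=m_{s,t}$ for adjacent $s,t$.
\end{lem}
\begin{proof}
The image $\bar k_s$ of $k_s$ lies in a free product of groups of order two. It is non-trivial, because $\ell(x_s)\notin2\Z^c$. We identify it with its reduced word.

Let $t$ be adjacent to $s$ and put $m=m_{s,t}$. The Artin relation between $x_s$ and $x_t$ shows that the two words
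\[
U_1=\bar k_s\cdot w_s(\bar k_t)\cdot w_sw_t(\bar k_s)\cdots,\qquad U_2=\bar k_t\cdot w_t(\bar k_s)\cdot w_tw_s(\bar k_t)\cdots,
\]
each made of $m$ blocks, represent the same element of $\hW$. They have the same length; for $m$ odd this is because $k_s$ and $k_t$ are conjugate under $W$. They begin with different letters.

Consecutive letters within a block have label $\infty$. Two consecutive blocks are supported on $w\Psi_s$ and $w\Psi_t$ for one and the same $w\in W$. So by \eqref{labels}, consecutive letters in different blocks have label $m$ or $\infty$. Thus the only elementary operation that can apply to $U_i$ is a braid move of length $m$. Such a move involves one letter from every block. As $m\geq3$, the second block is then a single letter.

If no operation applied to one of the words, it would be the only reduced expression of its element \cite{Tit69}, and we would get $U_1=U_2$. So a braid move applies to both. It follows that $\bar k_s$ and $\bar k_t$ are single letters $\gamma_s$ and $\gamma_t$, and that $U_1$ and $U_2$ are the two sides of a braid relation. Comparing the first three letters, we find
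\[
w_s\gamma_t=\gamma_t,\qquad w_t\gamma_s=\gamma_s,\qquad w_s\gamma_s=\gamma_s,\qquad\hm_{\gamma_s,\gamma_t}=m.
\]
Since $W$ fixes $\nu$, the element $w_s$ fixes $b_s$, and it fixes $b_t$ for every neighbor $t$ of $s$. For any other $u\in S'$, it commutes with $r_{b_u}\in H_s$, so $w_sb_u=\pm b_u$. By connectedness all these signs are positive. The $b_u$ span $V$, because their reflections generate $W$. Hence $w_s=1$.
\end{proof}

\begin{lem}\label{generator}
For every $s$ we have $x_s=\delta_{\gamma_s}^{\pm1}$.
\end{lem}
\begin{proof}
Let $t$ be adjacent to $s$ and put $F=K_{\Psi_t}$. We first show that, for $\gamma\in\Psi_s$,
\begin{equation}\label{maln}
\delta_\gamma^i\,y\,\delta_\gamma^j\notin F\qquad\text{whenever }1\neq y\in F\text{ and }i\neq0.
\end{equation}
The group $K_{\Psi_t\cup\{\gamma\}}$ is the amalgam over $\langle\delta_\gamma\rangle$ of the groups $K_{\{\beta,\gamma\}}$, for $\beta\in\Psi_t$. Suppose that $\delta_\gamma^iy\delta_\gamma^j=y'\in F$, and let $\delta_\beta^p$ be the first syllable of $y$. Comparing normal forms, we see that $y'$ begins with a syllable $\delta_\beta^q$, and that $\delta_\gamma^i\delta_\beta^p\in\delta_\beta^q\langle\delta_\gamma\rangle$. This contradicts (F4) and \eqref{labels}.

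Next, $K_{\Psi_s\cup\Psi_t}$ is the amalgam over $F$ of the groups $K_{\Psi_t\cup\{\gamma\}}$, for $\gamma\in\Psi_s$. Suppose that $x_s$ has at least two syllables, the first being $\delta_\gamma^i$. In the two sides of the Artin relation between $x_s$ and $x_t$, absorb each $x_t$ into a neighboring syllable, merging its two neighbors if they are powers of the same generator. By \eqref{maln}, we obtain two reduced products in the amalgam. Their first factors give $\delta_\gamma^iF=x_t\delta_\gamma^iF$, which contradicts \eqref{maln}.

So $x_s$ is a power of one generator. The exponent is $\pm1$, because $\ell(x_s)$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{localthm} in the general case]
Write $x_s=\delta_{\gamma_s}^{\varepsilon_s}$. Suppose that $\varepsilon_s\neq\varepsilon_t$ for adjacent $s,t$, and put $m=m_{s,t}=\hm_{\gamma_s,\gamma_t}$. Then $\delta_{\gamma_s}^{-1}$ and $\delta_{\gamma_t}$ satisfy the Artin relation of length $m$. For $m$ odd, exponent sums rule this out. For $m$ even, $(\delta_{\gamma_s}^{-1}\delta_{\gamma_t})^{m/2}$ would be central in $K_{\{\gamma_s,\gamma_t\}}$, hence a power of $(\delta_{\gamma_s}\delta_{\gamma_t})^{m/2}$. This fails in the abelianization $\Z^2$.

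So $\varepsilon_s=\varepsilon$ is constant, and $\varphi(\delta_\beta)=\delta_{f(\beta)}^\varepsilon$ for an equivariant map $f$. The same holds for $\varphi^{-1}$, so $f$ is bijective. It preserves labels, since a label is the least length of an Artin relation between the two generators.
\end{proof}

\subsection{Odd dihedral case}\label{odddih}

Let $\Gamma=I_2(m)$ with $m$ odd and $S=\{s,t\}$. Let $\rho$ be the rotation sending $\alpha_s$ to $\alpha_t$. It generates the rotation subgroup $R$, of order $m$. The pairs of distinct roots with finite label are the pairs $\{\beta,\rho\beta\}$. They form two $m$-cycles, $C=R\alpha_s$ and $-C$, which are exchanged by every reflection. Thus
\[
K=K_C*K_{-C},\qquad G=W*_RQ,\qquad\text{where }Q=K_C\rtimes R.
\]
The group $Q$ is generated by $\rho$ and $\delta=\delta_{\alpha_s}$. Its defining relations are $\rho^m=1$ and the Artin relation of length $m$ between $\delta$ and $\rho\delta\rho^{-1}$.

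We use the following known result. Every automorphism of $K_C$ is, in a unique way, the product of conjugation by an element of $K_C$, an automorphism of the cycle $C$, and possibly the inversion of all generators. This is due to Charney and Crisp for $m=3$ \cite{CC05}, and to Crisp for $m\geq5$ \cite{Cri05}.

\begin{proof}[Proof of Theorem \ref{localthm} in the odd dihedral case]
The element $\rho_0=\varphi(\rho')$ generates $R$. Put $x_0=\varphi(\delta')$, $x_1=\rho_0x_0\rho_0^{-1}$ and $z=(x_0x_1)^m$. Then $z$ has infinite order and commutes with $x_0$ and $x_1$.

Consider the Bass--Serre tree of $W*_RQ$. Its edge stabilizers are finite. If $x_0$ were hyperbolic, then $x_0$, $z$ and $x_1$ would have the same axis, and $\langle x_0,x_1\rangle$ would be virtually cyclic, which it is not. So $x_0$ and $x_1$ each fix a unique vertex. Both vertices are fixed by $z$, so they coincide, and this vertex is fixed by $\rho_0$. By Corollary \ref{fixed}(3), the fixed set of $R$ is the segment with vertices $Q$, $W$, $sQ$. After possibly exchanging $C$ and $-C$, we get $\varphi(Q')\subset Q$. Equality follows by symmetry.

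Write $x_0=k\rho^j$, where $k\in K_C$ has exponent sum $e=\pm1$. We claim that $\rho^j=1$. Two affine maps $y\mapsto\mu y+p$ and $y\mapsto\mu y+q$ of $\mathbb C$ satisfy the Artin relation of length $m$ exactly when
\[
(p-q)(1-\mu+\mu^2-\dots+\mu^{m-1})=0.
\]
Let $\omega$ be a primitive $m$-th root of unity. If $\rho^j\neq1$, define $\lambda$ by $\lambda^e\omega^j=-1$. Then $\lambda^m=-1$ and $\lambda\neq-1$. So there is a representation of $Q$ sending $\rho$ to $y\mapsto\omega y$ and $\delta$ to $y\mapsto\lambda y+1$, and its image is not abelian. In it, $x_0$ and $x_1$ have multiplier $\mu=-1$, so they have the same image. Then the images of the generators $x_0$ and $\rho_0$ of $Q$ commute, a contradiction.

So $\varphi(K'_{C'})=K_C$, again by symmetry. By the result quoted above, $\varphi(\delta_\beta)=g\delta_{f(\beta)}^\varepsilon g^{-1}$ for $\beta\in C'$, where $g\in K_C$ and $f:C'\to C$ is an isomorphism of cycles. The action of $\rho_0$ on $K_C$ is then the conjugate by $g$ of the rotation $f\rho'f^{-1}$. Uniqueness gives $f\rho'f^{-1}=\rho_0$ and $\rho_0g\rho_0^{-1}=g$. Hence $g=1$, by Corollary \ref{fixed}(3). The formula for $\varphi$ extends to $-C'$ by equivariance.
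\end{proof}

\section{Rigidity of $\VA[\Gamma]$}\label{global}

We now return to arbitrary graphs.

\begin{thm}\label{rigid}
Let $\varphi:\VA[\Gamma']\to\VA[\Gamma]$ be an isomorphism. There is a bijection $Y'\mapsto Y$ between the maximal cliques of $\Gamma'$ and of $\Gamma$, with $\Gamma'_{Y'}\cong\Gamma_Y$, that has the following property. For each $Y'$, after composing $\varphi$ with an inner automorphism, $\varphi(W'_{Y'})=W_Y$, and for every connected component $Y_1'$ of $Y'$ with at least two vertices, $\varphi$ restricts to a standard isomorphism $\VA[\Gamma'_{Y_1'}]\to\VA[\Gamma_{Y_1}]$, where $Y_1$ is a component of $Y$.
\end{thm}

\noindent
By Proposition \ref{cliques}, we may assume that $\varphi(W'_{Y'})=W_Y$ and $\varphi(W'_{Y_1'})=W_{Y_1}$. Put $B=W_{Y\setminus Y_1}$. For $s\in Y_1'$, write $x_s=\varphi(\sigma_s)$ and $\varphi(\tau_s)=r_{b_s}$, and let $H_s$ be the stabilizer of $b_s$ in $W_{Y_1}$. Then $x_s$ commutes with $H_s\times B$. By Corollary \ref{fixed},
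\begin{equation}\label{centB}
Z_{G_Y}(B)=G_{Y_1}\times Z(B).
\end{equation}

The main task is to prove that $x_s\in G_Y$. We use the notation $v$, $L$, $D(\cdot)$ of Subsection \ref{cubes}. If $x_s\notin G_Y$, then some hyperplane separates $v$ from $x_sv$. So in some tree $T_u$, the element $x_s$ moves the vertex $o$ corresponding to $v$. Note that $G_Y$ fixes $o$.

For $x\in G$, let $\cE(x)$ be the set of first edges of the geodesics $[o,xo]$ and $[o,x^{-1}o]$. It is empty if $x$ fixes $o$. It has two elements exactly when $x$ is hyperbolic with axis through $o$. An element that fixes $o$ and commutes with $x$ fixes each edge of $\cE(x)$.

\begin{lem}\label{tree}
Suppose that $x$ and $y$ satisfy an Artin relation and that $x$ moves $o$.
\begin{enumerate}
\item If $y$ moves $o$, then $\cE(x)\cap\cE(y)\neq\emptyset$.
\item If $y$ fixes $o$, then $\cE(x)\cap y\cE(x)\neq\emptyset$.
\end{enumerate}
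\end{lem}
\begin{proof}
The relator alternates between the letters $x^{\pm1}$ and $y^{\pm1}$. It traces a non-trivial closed path made of translates of the geodesics $[o,x^{\pm1}o]$ and $[o,y^{\pm1}o]$. If the conclusion failed, this path would have no backtracking.
\end{proof}

\subsection{Non-dihedral case}

\begin{lem}\label{big}
If $Y_1$ is not spherical, or if $|Y_1|\geq3$ and $s$ lies on an edge of $Y_1'$ with odd label, then $x_s\in G_Y$.
\end{lem}
\begin{proof}
Suppose that $x_s$ moves $o$. By Lemma \ref{link}, it suffices to find an edge fixed by an essential subgroup of $W_Y$. If $Y_1$ is not spherical, then $H_s\times B$ is essential by Lemma \ref{stab}(3), and it fixes the edges of $\cE(x_s)$.

Let $Y_1$ be spherical and not of type $A$, and let $\{s,t\}$ be an edge with odd label. Then $x_t$ is conjugate to $x_s$ under $W_{Y_1}$, so it also moves $o$. An edge of $\cE(x_s)\cap\cE(x_t)$ is fixed by $\langle H_s,H_t\rangle\times B$. This group is essential by Lemma \ref{stab}(2).

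In type $A_n$, let $1,2,3$ be the first three vertices of $Y_1'$. All the $x_i$ are conjugate to $x_s$ under $W_{Y_1}$, so the sets $\cE(x_i)$ have the same size. Moreover $\cE(x_1)=\cE(x_3)$. For size one this follows from Lemma \ref{tree}, and for size two it holds because commuting hyperbolic elements have the same axis. So an edge of $\cE(x_1)\cap\cE(x_2)$ is fixed by $\langle H_1,H_2,H_3\rangle\times B=W_Y$.
\end{proof}

\begin{lem}\label{oneout}
Let $Y_1$ be spherical, and let $s,t\in Y_1'$ be joined by an edge with even label. If $x_t\in G_Y$, then $x_s\in G_Y$.
\end{lem}
\begin{proof}
Suppose that $x_s$ moves $o$. By Lemma \ref{tree}(2), $x_tE=E_1$ for some $E,E_1\in\cE(x_s)$. Hence $x_t$ sends a vertex of $D(E^+)$ to a vertex of $D(E_1^+)$. Both vertices are fixed by $H_s\times B$, so their type $u$ belongs to $Y_1$. Put $X=Y_1\setminus\{u\}$.

A vertex of type $u$ fixed by $H_s$ has the form $gG_{Y\setminus\{u\}}$, with $g\in G_{Y_1}$ and $g^{-1}H_sg\subset G_X$. By Lemma \ref{helly} applied to $G_X$, we can choose $g$ with $g^{-1}H_sg\subset W_X$. Write $g=kw$ with $k\in K$ and $w\in W_{Y_1}$. Then $k$ commutes with $H_s$, so $k\in K_{\{\pm b_s\}}$. By Lemma \ref{stab}(2), $wW_Xw^{-1}=H_s$. Therefore $wG_Xw^{-1}=K_\Omega\rtimes H_s$, where $\Omega$ is the set of roots of $\Phi_{Y_1}$ orthogonal to $b_s$.

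Let $kw$ and $k_1w_1$ be such representatives for our two vertices. By \eqref{centB}, $x_t\in G_{Y_1}\times Z(B)$. Its component $y$ in $G_{Y_1}$ satisfies
\[
y\in k_1\,(K_\Omega\rtimes H_s)\,w_1w^{-1}\,k^{-1}.
\]
The element $w_1w^{-1}$ normalizes $H_s$, so it sends $b_s$ to $\pm b_s$. Hence the $K$-component of $y$ has support in $\Omega\cup\{\pm b_s\}$. Since $y$ commutes with $H_t$, this support is also contained in $\{\pm b_t\}$. The two sets are disjoint, so $x_t\in W$. This contradicts $\ell(x_t)\neq0$.
\end{proof}

\noindent
In a connected spherical graph with at least three vertices, every vertex lies on an edge with odd label, except for one end of $B_n$. Lemma \ref{oneout} covers that vertex. It remains to treat $Y_1=I_2(m)$.

\subsection{Dihedral case}

Let $Y_1'=\{s,t\}$ and $m=m_{s,t}$. By Lemma \ref{link}, the vertices of $L$ fixed by $B$ have their types in $Y_1$. They project to the Coxeter complex of $W_{Y_1}$, which is a $2m$-gon.

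\begin{lem}\label{even}
If $m$ is even, then $x_s,x_t\in G_Y$.
\end{lem}
\begin{proof}
By Lemma \ref{oneout}, it suffices to rule out that $x_s$ and $x_t$ both move $v$. Suppose that they do. Let $r=r_\gamma$ be the reflection generating $H_s$. Put $P=\langle r_{b_s}\rangle\times B$, let $A$ be the center of $P$, and put $F=\langle\delta_\gamma,r\rangle\cong\Z*\Z/2$. By Corollary \ref{fixed}, $Z_{G_Y}(P)=F\times A$. Let $r',P',A'$ be the preimages of $r,P,A$ under $\varphi$. Let $\gamma'$ be a root of $r'$, and put $F'=\langle\delta_{\gamma'},r'\rangle$.

We first show that
\begin{equation}\label{inside}
\varphi(Z_{W'}(P'))\subset F\times A.
\end{equation}
The group $Z_{W'}(P')$ is generated by $\tau_s$ and by elements fixing $\alpha_s$. Let $h$ be the image of one of the latter. Then $h$ commutes with $P$ and with $x_s$. Suppose that $hv\neq v$.

The initial direction of the CAT(0) geodesic $[v,hv]$ is a point of $L$ fixed by $r_{b_s}$ and $B$. The initial directions of $[v,x_s^{\pm1}v]$ are fixed by $r$ and $B$. All these points are vertices, because the edges of the $2m$-gon have trivial stabilizers. In the $2m$-gon, the vertices fixed by $r_{b_s}$ are at distance $m/2\geq2$ from those fixed by $r$. So the first direction is neither equal nor adjacent to the other two, and it makes an angle $\pi$ with each of them. It follows that
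\[
[hv,v]\cup[v,x_sv]\cup[x_sv,x_shv]
\]
is a geodesic. This is absurd, since $d(hv,x_shv)=d(hv,hx_sv)=d(v,x_sv)$. Thus $h\in G_Y$, and \eqref{inside} holds.

By Kurosh's theorem, a subgroup of $\Z*\Z/2$ that is normally generated by one of its involutions has order two. We use this twice. Let $M$ be the normal closure of $r$ and $A$ in $Z_G(P)$. The map $\ell$ vanishes on $\varphi(W')$, and its kernel in $F\times A$ is contained in $M$. So \eqref{inside} gives $Z_{W'}(P')\subset\varphi^{-1}(M)$. Projecting to $W'$, we see that $Z_{W'}(P')$ is normally generated by $r'$ and $A'$. Its quotient by $A'$ embeds in $F$, so $Z_{W'}(P')=\langle r'\rangle\times A'$. Hence $\pm\gamma'$ are the only roots fixed by $P'$, and $Z_{G'}(P')=F'\times A'$.

Therefore $Z_G(P)/A\cong\Z*\Z/2$ and $Z_G(P)/M\cong\Z$. The exponent sum and $\pi_K$ together map $Z_G(P)/M$ onto $\Z\times\bigl(Z_W(P)/\pi_K(M)\bigr)$. So $Z_W(P)$ is normally generated by $r$ and $A$. As before, $Z_W(P)=\langle r\rangle\times A$ and $Z_G(P)=F\times A\subset G_Y$.

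But $Z_G(P)$ contains $\varphi(\delta_{\gamma'})$, which is conjugate to $x_s$ or $x_t$ under $W_{Y_1}$. This is a contradiction.
\end{proof}

\begin{lem}\label{oddcase}
If $m$ is odd, then $x_s,x_t\in G_Y$.
\end{lem}
\begin{proof}
Let $\rho'\in W'_{Y_1'}$ be the rotation sending $\alpha_s$ to $\alpha_t$, and put $\rho=\varphi(\rho')$. Write $x_i=\rho^ix_s\rho^{-i}$ and $z_i=(x_ix_{i+1})^m$. Then $x_1=x_t$, and $z_i$ commutes with $x_i$ and $x_{i+1}$. Suppose that $x_0$ moves $o$.

The group $\langle\rho^j\rangle\times B$ is essential whenever $\rho^j\neq1$. So $\rho^j$ fixes no edge of $\cE(x_0)$. By Lemma \ref{tree}(1), $\cE(x_0)$ meets $\rho\,\cE(x_0)$. Hence there is an edge $E_0$ such that $\cE(x_i)=\{E_i,E_{i+1}\}$ for all $i$, where $E_i=\rho^iE_0$. The edges $E_0,E_1,E_2$ are distinct, so $x_0$ and $x_1$ are hyperbolic with distinct axes. Consequently $z_0$ is elliptic and fixes both axes pointwise. In particular, it fixes $E_0,E_1,E_2$.

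We claim that $z_0v=v$. Suppose not. For a hyperplane $\fh$ separating $v$ from $z_0v$ and for $i\in\{0,1,2\}$, put
\[
c_i(\fh)=\begin{cases}-1&\text{if }E_i^+\subset\fh^+,\\ \phantom{-}1&\text{if }E_i^+\cap\fh^+=\emptyset,\\ \phantom{-}0&\text{otherwise.}\end{cases}
\]
In the edge metric, $\sum_\fh c_i(\fh)=d(z_0v,E_i^+)-d(v,E_i^+)=0$. We will reach a contradiction by showing that $\sum_ic_i(\fh)>0$ for every $\fh$.

Each $\fh^+$ is contained in $\fh_0^+$ for some $\fh_0\in D(z_0v)$, and $c_i(\fh)\geq c_i(\fh_0)$. So we may assume that $\fh\in D(z_0v)$. Then $\fh$ is fixed by $B$, as are the vertices of $D_i=D(E_i^+)=\rho^iD_0$. If $c_i(\fh)\leq0$, then $\fh$ is equal or adjacent to every vertex of $D_i$. For $p\in D_0$, the vertices $p,\rho p,\rho^2p$ have distinct images in the $2m$-gon. There are two cases.
\begin{itemize}
\item Some $p\in D_0$ has the same type as $\fh$. Then $c_i(\fh)\leq0$ forces $\fh=\rho^ip$, and this happens for at most one $i$.
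\item No vertex of $D_0$ has the type of $\fh$. Then all $c_i(\fh)$ are non-negative. They are not all zero, since $\fh$ is adjacent to at most two of $p,\rho p,\rho^2p$.
\end{itemize}
In both cases $\sum_ic_i(\fh)>0$. This proves the claim.

Thus $z_0$ and $z_1=\rho z_0\rho^{-1}$ lie in $G_Y$. For $p\in D_0$, both of them fix $\rho p$ and $\rho^2p$. By \eqref{centB}, some powers $z_0^N,z_1^N$ with $N>0$ lie in $K_{\Phi_{Y_1}}$. This group is the free product $K_C*K_{-C}$ of Subsection \ref{odddih}. The stabilizers of $\rho p$ and $\rho^2p$ in it are conjugates of $\langle\delta_{\beta_1}\rangle*\langle\delta_{-\beta_1}\rangle$ and $\langle\delta_{\beta_2}\rangle*\langle\delta_{-\beta_2}\rangle$, where $\beta_1\in C$ and $\beta_2=\rho\beta_1$.

Consider the minimal subtrees of these two stabilizers in the Bass--Serre tree of $K_C*K_{-C}$. They cannot share two edges at a vertex of type $K_C$, because $\langle\delta_{\beta_1}\rangle\cap\langle\delta_{\beta_2}\rangle=1$. So the intersection of the stabilizers has no hyperbolic element, and $\langle z_0^N,z_1^N\rangle$ is cyclic. Hence $z_0$ and $z_1$ have a common non-trivial power.

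Its preimage in $G'$ lies in $K'_{\{\alpha_s,\alpha_t\}}\cap K'_{\{\alpha_t,\rho'\alpha_t\}}=\langle\sigma_t\rangle$, and it commutes with $\sigma_s$. This contradicts (F4).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By the preceding lemmas and \eqref{centB}, we have $x_s=y_sz$ with $y_s\in G_{Y_1}$ and $z\in Z(B)$. We show that $z=1$.

Let $Y_0\neq Y_1$ be a component of $Y$, and suppose that the component $z_0$ of $z$ in $W_{Y_0}$ is non-trivial. Then $z_0$ acts as $-1$ on $\Phi_{Y_0}$. Choose $t$ in the corresponding component of $Y'$. The element $x_t=\varphi(\sigma_t)$ commutes with $x_s$ and with $W_{Y\setminus Y_0}$.

If $x_t\in G_Y$, then $x_t\in G_{Y_0}\times Z(W_{Y\setminus Y_0})$, and its component in $G_{Y_0}$ commutes with $z_0$. Corollary \ref{fixed}(3) gives $x_t\in W$, which contradicts $\ell(x_t)\neq0$.

So $x_t\notin G_Y$. By the preceding lemmas applied to $Y_0$, this forces $Y_0=\{u\}$. A vertex of $D(x_tv)$ is fixed by $W_{Y\setminus\{u\}}$, so it has type $u$. It is also fixed by $x_s$. Its stabilizer is the direct factor $G_{Y\setminus\{u\}}$ of $G_Y$, so $z_0=1$. This is again a contradiction.

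Therefore $\varphi(G'_{Y_1'})\subset G_{Y_1}$, and equality holds by symmetry. Theorem \ref{localthm} completes the proof.
\end{proof}

\begin{cor}\label{char}
\textup{(1)} If $\Gamma$ is free of infinity and $\VA[\Gamma']\cong\VA[\Gamma]$, then $\Gamma'\cong\Gamma$.
\textup{(2)} The subgroup $\KVA[\Gamma]$ is characteristic if and only if $\Gamma$ has no right-angled vertex.
\end{cor}
\begin{proof}
In (1), $\Gamma$ has a single maximal clique, hence so does $\Gamma'$, and Theorem \ref{rigid} applies.

For (2), a vertex $s$ that is not right-angled lies in a component, with at least two vertices, of some maximal clique. So every automorphism sends $\sigma_s$ into $K$. If $s$ is right-angled, there is an automorphism sending $\sigma_s$ to $\sigma_s\tau_s$ and fixing the other generators, and it does not preserve $K$.
\end{proof}

\section{Isomorphism problem}\label{isosec}

A Coxeter generating set $R$ of $W$ is \emph{angle-compatible} with $S$ if every spherical subset of $R$ with at most two elements is conjugate to a subset of $S$. This is an equivalence relation \cite[Appendix A]{CP10}.

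Suppose that $R=J\sqcup J^\perp\sqcup X_1\sqcup X_2$, where $J$ is non-empty, irreducible and spherical, $J^\perp$ is the set of other generators commuting with $J$, and $X_1,X_2$ are non-empty with all labels between them infinite. Let $w_J$ be the longest element of $\langle J\rangle$. Replacing $X_2$ by $w_JX_2w_J$ gives a new Coxeter generating set, angle-compatible with $R$. This operation is an \emph{elementary twist} \cite{BMMN}.

\begin{thm}[\cite{Fio26}]\label{twistconj}
Two angle-compatible Coxeter generating sets differ by a finite sequence of elementary twists and a conjugation.
\end{thm}

\begin{defn}\label{signed}
A \emph{signed graph} is a Coxeter graph with a sign on every edge with finite label. It is considered up to isomorphism and up to \emph{switching}, which changes all the signs at one vertex. We write $\Gamma^+$ for $\Gamma$ with all signs positive.

Given a partition $J\sqcup J^\perp\sqcup X_1\sqcup X_2$ as above, the \emph{signed twist} is defined as follows. First switch so that all edges of the tree $J$ are positive. Then, for all $x\in X_2$ and $j\in J$, give the pair $\{x,w_Jjw_J\}$ the former label of $\{x,j\}$ and, if this pair had a sign, the opposite sign.
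\end{defn}

\noindent
Let $R$ be angle-compatible with $S$, and choose a root $\beta_r\in\Phi$ for each $r\in R$. Give an edge $\{r,r_1\}$ with finite label the sign of $-\langle\beta_r,\beta_{r_1}\rangle$. This defines a signed graph $\Sigma(R)$. It does not depend on the choice of roots, it is invariant under conjugation of $R$, and $\Sigma(S)=\Gamma^+$.

An elementary twist of $R$ acts on $\Sigma(R)$ as the corresponding signed twist. Indeed, once the edges of $J$ are positive, $w_J$ sends $\beta_j$ to $-\beta_{w_Jjw_J}$ for $j\in J$, and it fixes $\beta_k$ for $k\in J^\perp$. It then suffices to choose the roots $w_J\beta_x$ for $x\in X_2$.

\begin{thm}\label{iso}
Let $\Gamma$ have no right-angled vertex, and let $\Gamma'$ be arbitrary. The following are equivalent.
\begin{enumerate}
\item $\VA[\Gamma']\cong\VA[\Gamma]$.
\item There is a Coxeter generating set $R$ of $W$, angle-compatible with $S$, with $\Sigma(R)=(\Gamma')^+$.
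\item $(\Gamma')^+$ is obtained from $\Gamma^+$ by a finite sequence of signed twists.
\end{enumerate}
These conditions are decidable, and they imply $W'\cong W$ and $\A[\Gamma']\cong\A[\Gamma]$.
\end{thm}
\begin{proof}
The equivalence of (2) and (3) follows from Theorem \ref{twistconj} and the discussion above. Signed twists preserve the number of vertices and the set of labels, so (3) can be decided by a finite search. Twists preserve Coxeter and Artin groups \cite{BMMN}.

\medskip\noindent\emph{(2) implies (1).} Identify $S'$ with $R$, and choose the roots $\beta_r$ so that all signs are positive. If $r,r_1$ have finite label, then $(\beta_r,\beta_{r_1})$ is $W$-conjugate to some $(\pm\alpha_s,\pm\alpha_t)$. If the label is at least $3$, the two signs agree. In all cases an element of $\langle s,t\rangle$ carries this pair to a pair of simple roots. Hence $\tau_r\mapsto r$ and $\sigma_r\mapsto\delta_{\beta_r}$ define a homomorphism $G'\to G$.

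This homomorphism sends $\delta_\beta$ to $\delta_{f(\beta)}$, for an equivariant map $f:\Phi'\to\Phi$ with $r_{f(\beta)}=r_\beta$. As $R$ and $S$ define the same reflections, $f$ is bijective. We have seen that $f$ preserves finite labels. Since angle-compatibility is symmetric, every pair of roots with finite label is the image of such a pair. So $f$ is an isomorphism of root graphs, and $G'\cong G$.

\medskip\noindent\emph{(1) implies (2).} Let $\varphi:G'\to G$ be an isomorphism. A vertex is right-angled exactly when its reflection lies in no finite non-abelian group generated by two reflections. By Proposition \ref{refl}, $\Gamma'$ has no right-angled vertex. Theorem \ref{rigid} then gives $\varphi(K')=K$, so $\varphi$ induces an isomorphism $\theta:W'\to W$. Put $R=\theta(S')$.

Let $s\in S'$. By Theorems \ref{rigid} and \ref{localthm}, there are $g\in G$ and roots $\gamma,b$ with
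\begin{equation}\label{pair}
\varphi(\sigma_s)=g\delta_\gamma^{\pm1}g^{-1},\qquad\varphi(\tau_s)=gr_bg^{-1},\qquad\langle\gamma,b\rangle>0.
\end{equation}
In the odd dihedral case the last condition can be arranged because no two roots are orthogonal. Put $\beta_s=\pi_K(g)b$, which is a root of $\theta(s)$.

We check that $\beta_s$ does not depend on the choices in \eqref{pair}. Absorbing $\pi_K(g)$ into the roots, consider two choices $(g_i,\gamma_i,b_i)$ with $g_1,g_2\in K$. Then $r_{b_1}=r_{b_2}$, and $k=g_2^{-1}g_1$ commutes with this reflection. So the support of $k$ is orthogonal to $b_1$, by Corollary \ref{fixed}. The equality $\delta_{\gamma_2}^{\pm1}=k\delta_{\gamma_1}^{\pm1}k^{-1}$ shows that $\gamma_2$ is orthogonal to $b_1$ or equal to $\gamma_1$. Hence $\gamma_2=\gamma_1$, and so $b_2=b_1$.

Now let $s,t\in S'$ be distinct with $m=m_{s,t}<\infty$, and choose a maximal clique $Y'$ containing them. We must show that $\{\theta(s),\theta(t)\}$ is conjugate to a subset of $S$, and that $\langle\beta_s,\beta_t\rangle<0$ if $m\geq3$. This is clear if $s$ and $t$ lie in different components of $Y'$. Otherwise we use their common component $Y_1'$ to obtain \eqref{pair} for both, with the same $g$ and with roots $\gamma_s,b_s,\gamma_t,b_t$. Then $\hm_{\gamma_s,\gamma_t}=m$. There are three cases.
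\begin{itemize}
\item If $Y_1$ is spherical and not odd dihedral, then $b_s=\gamma_s$ and $b_t=\gamma_t$. So $(b_s,b_t)$ is conjugate to a pair of simple roots.
\item If $Y_1$ is not spherical, the pair of reflections is conjugate into $S$ by Lemma \ref{transport}. Modulo the null root of $Y_1$, if there is one, we have $b_s=\gamma_s$ and $b_t=\gamma_t$. So $\langle b_s,b_t\rangle=-\cos(\pi/m)$.
\item If $Y_1$ is odd dihedral, one rotation sends $\gamma_s$ to $\gamma_t$ and $b_s$ to $b_t$. So $\langle b_s,b_t\rangle=\langle\gamma_s,\gamma_t\rangle=-\cos(\pi/m)$, and $(b_s,b_t)$ is conjugate to a pair of simple roots.
\end{itemize}
Thus $R$ is angle-compatible with $S$, and $\Sigma(R)=(\Gamma')^+$.
\end{proof}

\noindent
The next example shows that the signs cannot be omitted.

\begin{ex}\label{example}
Take six vertices $a,b,j_1,j_2,k_1,k_2$. Join $a$ and $b$ by an edge labeled $\infty$, and draw the edges $j_1j_2$, $k_1k_2$, $aj_1$, $ak_1$ with label $3$. Define three graphs by adding two more edges with label $3$:
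\[
\Gamma_4:\ bj_1,\ bk_1;\qquad\Gamma_5:\ bj_2,\ bk_1;\qquad\Gamma_6:\ bj_2,\ bk_2.
\]
In $\Gamma_n$, the edges with label $3$ contain a unique cycle, of length $n$. The only twists have $\{X_1,X_2\}=\{\{a\},\{b\}\}$ and $J=\{j_1,j_2\}$ or $J=\{k_1,k_2\}$. Each of them changes the length of the cycle by one and changes the product of the signs along it. The three graphs are related by twists, so they have isomorphic Coxeter groups and isomorphic Artin groups. By Theorem \ref{iso}, however,
\[
\VA[\Gamma_4]\cong\VA[\Gamma_6]\not\cong\VA[\Gamma_5].
\]
\end{ex}

\section{Automorphism group}\label{autsec}

Let $\Gamma$ be connected and free of infinity, with at least two vertices. The group $W$ acts faithfully on $\hG$. Let $\mathcal N$ be its normalizer, and $\mathcal C$ its centralizer, in the group of label-preserving permutations of $\Phi$. Both contain the map $-1$, and $\mathcal N$ contains $\Aut(\Gamma)$. The standard automorphisms of $G$ form the group $\mathcal N\times\Z/2$, where the second factor inverts every $\delta_\beta$.

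\begin{thm}\label{out}
We have $\Aut(\VA[\Gamma])\cong\KVA[\Gamma]\rtimes(\mathcal N\times\Z/2)$, and $\Out(\VA[\Gamma])$ is
\begin{itemize}
\item $W\times\Z/2$, if $\Gamma=I_2(m)$ with $m$ odd;
\item $\Aut(\Gamma)\times\Z/2$, for all other spherical types;
\item virtually $\Z^c$, if $\Gamma$ is affine;
\item $\Aut(\Gamma)\times(\Z/2)^2$, in all remaining cases.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem \ref{rigid}, every automorphism is the product of conjugation by some $k\in K$ and a standard automorphism. If $k$ normalizes $W$, then it centralizes $W$, and $k=1$ by Corollary \ref{fixed}. This gives the semidirect product, and it shows that $\Out(G)\cong(\mathcal N/W)\times\Z/2$. To compute $\mathcal N/W$, let $f\in\mathcal N$ and let $\theta$ be the automorphism of $W$ that it induces.

\medskip\noindent\emph{Odd dihedral type.} The group $W$ acts simply transitively on $\Phi$, and the pairs with finite label are the pairs $\{\beta,\rho\beta\}$. So every equivariant permutation of $\Phi$ preserves labels, and $\mathcal C\cong W$. Moreover $\theta(\rho)=\rho^{\pm1}$, so $\theta$ is inner. As $Z(W)=1$, we get $\mathcal N=W\times\mathcal C$.

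\medskip\noindent\emph{Other spherical types.} By Theorem \ref{localthm}, $f(\alpha_s)$ is a root of $\theta(s)$. By (F1), the linear map $\alpha_s\mapsto f(\alpha_s)$ is an isometry. It therefore conjugates $s$ to $\theta(s)$, and it agrees with $f$ on $\Phi$. So $f(\Pi)$ is a simple system. Since $W$ acts simply transitively on simple systems, $\mathcal N=W\rtimes\Aut(\Gamma)$.

\medskip\noindent\emph{Non-spherical types.} By Lemma \ref{transport}, $\theta(S)$ is conjugate to $S$. No non-trivial element of $W$ normalizes $S$ \cite{Bou}, so $\mathcal N/W\cong\mathcal C\rtimes\Aut(\Gamma)$. If $f\in\mathcal C$, Theorem \ref{localthm} gives $f(\alpha_s)\in\pm\alpha_s+\R\nu$. The sign does not depend on $s$, by (F1) and connectedness. So, up to composition with $-1$,
\[
f(\beta)=\beta+t_\beta\nu,
\]
where $t_\beta$ depends only on the $W$-orbit of $\beta$. If $\Gamma$ is not affine, then $\nu=0$ and $\mathcal C=\{\pm1\}$.

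Suppose that $\Gamma$ is affine. The group $\Lambda_\beta=\{t\mid\beta+t\nu\in W\beta\}$ is infinite cyclic and depends only on the orbit of $\beta$. The maps $f$ of the above form that preserve each orbit form a subgroup of finite index in $\mathcal C$. This subgroup embeds in the product $\Lambda\cong\Z^c$ of the groups $\Lambda_\beta$ over the orbits. It remains to see that its image has finite index.

Every element of $\Lambda$ defines an equivariant permutation of $\Phi$. Distinct roots with parallel walls have label $\infty$, before and after this permutation. If the walls of $\beta$ and $\gamma$ are not parallel, the translations of $W$ send $(\beta,\gamma)$ to the pairs $(\beta+t\nu,\gamma+t'\nu)$, where $(t,t')$ ranges over a subgroup of finite index in $\Lambda_\beta\times\Lambda_\gamma$. This subgroup depends only on the images of $\beta$ and $\gamma$ in $V/\R\nu$, and there are finitely many such images. Hence all elements in a subgroup of finite index of $\Lambda$ preserve all labels.
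\end{proof}

\noindent
For instance, in type $\widetilde A_n$ with $n\geq2$, the labels of $\hG$ depend only on the roots modulo $\nu$. Taking $\nu=\sum_s\alpha_s$, the map that fixes $W$ and sends $\delta_\beta$ to $\delta_{\beta+\nu}$ is an automorphism of infinite order in $\Out(\VA[\widetilde A_n])$.

By \cite[Section 6]{Gav25}, an automorphism of a virtual Artin group permutes the factors given by the connected components of the graph. A component with one vertex contributes the factor $\Z*\Z/2$. So Corollary \ref{char} and Theorem \ref{out} together describe the automorphisms of $\VA[\Gamma]$ for every free of infinity graph $\Gamma$.

\end{document}
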